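\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{ytableau}
\usepackage{fullpage}
\usepackage{hyperref}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\ytab}[1]{\ytableausetup{boxsize=.5cm,aligntableaux=center}\begin{ytableau}#1\end{ytableau}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\CC{\mathbb{C}}
\def\LL{\ZZ[x,x^{-1}]}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cV{\mathcal{V}}
\def\cU{\mathcal{U}}
\def\cL{\mathcal{L}}
\def\cF{\mathcal{F}}
\def\cE{\mathcal{E}}
\def\cX{\mathcal{X}}
\def\cZ{\mathcal{Z}}
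\def\cO{\mathcal{O}}
\def\bV{\mathbf{V}}
\def\bt{\mathbf{t}}
\def\uH{\underline{H}}
\def\tS{\tilde S}
\def\hS{\hat S}
\def\Des{\mathrm{Des}}
\def\sh{\mathrm{sh}}
\def\Hf{\mathrm{Hf}}
\def\Pf{\mathrm{Pf}}
\def\Sp{\mathrm{Sp}}
\def\GL{\mathrm{GL}}
\def\mGamma{\Gamma^{\mathsf{row}}}
\def\nGamma{\Gamma^{\mathsf{col}}}
\def\amGamma{\tilde\Gamma^{\mathsf{row}}}
\def\anGamma{\tilde\Gamma^{\mathsf{col}}}

\begin{document}
\title{Insertion algorithms and cells for affine fixed-point-free $W$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fixed-point-free involutions in the affine symmetric group $\tS_n$ are the vertices of two infinite $W$-graphs, which are affine counterparts of the row and column Gelfand $S_n$-graphs of Marberg and Zhang. We classify the cells in both graphs. When row or column Beissinger insertion is applied to a periodic involution, the output settles down to a tabloid, and two conjugate involutions lie in the same cell exactly when their tabloids have the same shape. The cells in each conjugacy class are thereby indexed by the nilpotent orbits of the symplectic group on $\Lambda^2\CC^n$ in the row case and on $S^2\CC^n$ in the column case. The proof uses a general structure theorem, which assumes no positivity, for $\tS_n$-graphs with an almost orthonormal basis and bounded degrees. In finite type, the same theorem identifies every cell of the two Gelfand $S_n$-graphs with a Kazhdan--Lusztig left cell.
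\end{abstract}

\section{Introduction}

The \defn{Robinson--Schensted correspondence} assigns a single standard tableau to each involution in $S_n$. Beissinger \cite{Beissinger} showed how to build this tableau one cycle at a time. For an involution without fixed points, one takes the cycles $(a,b)$ with $a<b$ in order of increasing $b$, Schensted inserts $a$, and then appends $b$ to the row \textbf{below} the new box. Marberg and Zhang \cite{MZ} call this \defn{row Beissinger insertion}. They found a companion algorithm, \defn{column Beissinger insertion}, which in the fixed-point-free case appends $b$ to the row \textbf{containing} the new box.

Both algorithms make sense for infinite inputs. Let $n\geq 4$ be even, and let $\cF_n$ be the set of fixed-point-free involutions $z:\ZZ\to\ZZ$ with $z(i+n)=z(i)+n$. These belong to the affine symmetric group $\tS_n$. For example, one element of $\cF_4$ has the positive cycles
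\[(2,4),\ (1,7),\ (6,8),\ (5,11),\ (10,12),\ (9,15),\ \dots.\]
After six steps, row and column insertion respectively give
\[
\ytab{1&5&9\\2&6&10\\4&8&12\\7&11&15}
\qquad\text{and}\qquad
\ytab{1&4&5&8&9&12\\2&6&10&15\\7&11}\ .
\]
The next step bumps $15$ to the third row of the second tableau. We will see in Theorem~\ref{insertion-thm} that, for any $z\in\cF_n$, the final row of a large number depends only on its residue modulo $n$. Each algorithm therefore sorts $\ZZ/n\ZZ$ into rows. We call the results the \defn{row and column Beissinger tabloids} of $z$. In the example they are $1\,|\,2\,|\,4\,|\,3$ and $14\,|\,2\,|\,3$, of shapes $(1,1,1,1)$ and $(2,1,1)$.

Our interest in these tabloids comes from \defn{$W$-graphs}. A $W$-graph is a weighted directed graph recording the action of an Iwahori--Hecke algebra on a distinguished basis. Its \defn{cells} are its strongly connected components, and its \defn{molecules} are the components that remain when only bidirected edges are kept. Marberg and Zhang constructed two \defn{Gelfand $S_n$-graphs} $\mGamma$ and $\nGamma$ in \cite{MZ1}. In \cite{MZ} they classified the molecules of these graphs using the two Beissinger algorithms, and they conjectured that the molecules are cells. The graphs can have negative weights, so Nguyen's classification of admissible cells \cite{Nguyen} does not apply. Zhang \cite{Z2} has since proved the conjecture, using canonical bases for quantum groups of finite types C and D.

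The fixed-point-free parts of $\mGamma$ and $\nGamma$ have affine versions $\amGamma$ and $\anGamma$ with vertex set $\cF_n$. They were introduced by Zhang \cite{Z1}, building on \cite{Marberg,RV}. The closest earlier work is \cite{Z3}, which classifies the molecules of $\amGamma$ and finds infinitely many molecules of each shape. To our knowledge, the cells had not been determined for either graph. Our main result determines them. Define the \defn{parity} of $z\in\cF_n$ to be the parity of the number of its cycles $(a,b)$ with $a\leq 0<b$. The two parities distinguish the two conjugacy classes in $\cF_n$.

\begin{theorem*}
Two vertices of $\amGamma$ (respectively, $\anGamma$) are in the same cell if and only if they have the same parity and their row (respectively, column) Beissinger tabloids have the same shape. The shapes that occur, each with both parities, are the partitions of $n$ in which every part (respectively, every odd part) has even multiplicity. The shape weakly decreases in dominance order along every edge.
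\end{theorem*}

This statement combines Theorems~\ref{insertion-thm} and \ref{main-thm}. The two families of partitions are familiar. They are the Jordan types of nilpotent operators on $\CC^n$ that are self-adjoint, respectively skew-adjoint, for a symplectic form. So the cells of one parity correspond to the nilpotent orbits of $\Sp_n(\CC)$ on $\Lambda^2\CC^n$ in the row case, and on $S^2\CC^n\cong\mathfrak{sp}_n$ in the column case. This parallels Lusztig's bijection between two-sided cells and unipotent classes \cite{L4}. The centralizers of these nilpotent operators also appear. The vertices with a given tabloid index a basis of the ring of regular functions on the semisimple classes of the reductive centralizer (Theorem~\ref{support-thm}). In particular, a cell is finite exactly when that group is finite.

Much of the proof applies to a large class of graphs. Call an $\tS_n$-graph \defn{tempered} if its basis is almost orthonormal for an invariant form and the standard basis of the Hecke algebra acts with bounded degree (Definition~\ref{tempered-def}). No condition is placed on the signs of the weights. The following summary of Theorem~\ref{structure-thm} extends to all such graphs the role that tabloids play in the Lusztig--Shi theory of Kazhdan--Lusztig cells \cite{LA,Shi}.

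\begin{theorem*}
The vertices of a tempered $\tS_n$-graph can be labeled by tabloids, compatibly with descents and dual equivalence, so that shapes weakly decrease along edges. An edge lies within a cell if and only if it preserves the shape. The edges of this kind are determined by a Kazhdan--Lusztig left cell together with an integral representation of Lusztig's asymptotic ring.
\end{theorem*}

The finite version of this theorem shows that each cell of $\mGamma$ and $\nGamma$ is isomorphic to a Kazhdan--Lusztig left cell (Corollary~\ref{finite-cor}), which gives another proof of Zhang's theorem. In the affine case, it remains to show that the infinitely many vertices of a given shape and parity are connected. We reduce this to a Gram--Schmidt argument for Hermitian and skew-Hermitian matrices over $\CC[t,t^{-1}]$. We leave two questions open: whether every dominance relation between shapes is realized by a directed path, and whether the basis in Theorem~\ref{support-thm} consists of irreducible characters.

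Here is an outline of what follows. Section~\ref{ins-sect} develops periodic insertion. Section~\ref{temp-sect} proves the structure theorem for tempered graphs, and Section~\ref{aff-sect} classifies the cells of $\amGamma$ and $\anGamma$. The Gram--Schmidt argument is given in Appendix~\ref{app-sect}.

\section{Insertion algorithms}\label{ins-sect}

Fix an integer $n\geq4$ and write $[n]:=\{1,2,\dots,n\}$. The \defn{extended affine symmetric group} $\hS_n$ consists of the bijections $w:\ZZ\to\ZZ$ with $w(i+n)=w(i)+n$. Let $s_i\in\hS_n$ exchange $i+jn$ and $i+1+jn$ for all $j$, and let $\pi\in\hS_n$ be the map $i\mapsto i+1$. The elements $s_i$ generate the Coxeter group $\tS_n$, and $\hS_n=\langle\pi\rangle\ltimes\tS_n$. Partitions are compared in dominance order, and $\lambda^\top$ is the transpose of $\lambda$.

\subsection{Tabloids}

A \defn{tabloid} $T$ of shape $\lambda\vdash n$ is an $n$-periodic sequence of positive integers $(r_k(T))_{k\in\ZZ}$ that takes the value $j$ on exactly $\lambda_j$ residue classes. We say that $k$ lies in row $r_k(T)$. Define $\pi T$ by $r_{k+1}(\pi T)=r_k(T)$, and let
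\[\Des(T):=\{s_k: r_k(T)<r_{k+1}(T)\}.\]
To define the \defn{dual equivalence operator} $D_i$, list $i-1,i,i+1$ in order of decreasing row, breaking ties in increasing order. If $i$ is in the middle, then $D_iT:=T$. Otherwise, $D_iT$ is formed by exchanging the residue classes of the first and last numbers in the list. The same rule without periodicity is the usual operator $D_i$ on tableaux.

We say that two sets of simple generators are \defn{opposite at $i$} if they meet $\{s_{i-1},s_i\}$ in different singletons. The operator $D_i$ is an involution. It moves $T$ if and only if exactly one of $s_{i-1},s_i$ is in $\Des(T)$, and in this case $\Des(T)$ and $\Des(D_iT)$ are opposite at $i$.

Let $T_\lambda$ be the tabloid obtained by writing $1,2,\dots,n$ down the successive columns of $\lambda$. The set $J_\lambda:=\Des(T_\lambda)$ generates the Young subgroup $S_{\lambda^\top}\subseteq S_n$. Part (b) of the next lemma is a form of Shi's description of left cells by generalized $\tau$-invariants \cite{Shi}.

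\begin{lemma}\label{tabloid-lem}
Let $T$ and $U$ be tabloids.
\begin{enumerate}
\item[(a)] If $T$ has shape $\mu$ and $J_\lambda\subseteq\Des(T)$, then $\mu\leq\lambda$, with equality only if $T=T_\lambda$.
\item[(b)] If $\Des(\sigma T)=\Des(\sigma U)$ for every product $\sigma$ of the operators $\pi$ and $D_i$, then $T=U$.
\end{enumerate}
\end{lemma}

\begin{proof}
In part (a), the numbers in any one column of $T_\lambda$ lie in strictly increasing rows of $T$. Hence $\mu_1+\dots+\mu_k\leq\sum_j\min(k,\lambda^\top_j)=\lambda_1+\dots+\lambda_k$, and equality for all $k$ forces $T=T_\lambda$.

For part (b), let $\lambda$ and $\mu$ be the shapes of $T$ and $U$. The operators $\pi$ and $D_i$ act transitively on the tabloids of a given shape \cite[Lem.~7.4 and Thm.~8.6]{CLP}, so we can choose $\sigma$ with $\sigma T=T_\lambda$. Then $\mu\leq\lambda$ by (a). By symmetry $\mu=\lambda$, and so $\sigma U=T_\lambda=\sigma T$.
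\end{proof}

\subsection{Periodic Beissinger insertion}

Whenever $\cF_n$ appears we assume that $n$ is even. We treat the two algorithms together, by fixing a sign $\varepsilon$ that is $+1$ in the \defn{row case} and $-1$ in the \defn{column case}.

Suppose $y$ is a fixed-point-free involution of a set of integers containing $k$ and $k+1$. We call $k$ a \defn{descent} of $y$ if $y(k)>y(k+1)$, except that in the column case we also require $y(k)\neq k+1$. For $z\in\cF_n$ let $\Des(z)$ be the set of $s_k$ such that $k$ is a descent of $z$.

When the domain of $y$ is finite, let $\mathsf P(y)$ be the tableau produced by row or column Beissinger insertion, as described in the introduction. In \cite{MZ} the column algorithm places $b$ at the end of the column following the new box. This agrees with our description, because all rows have even length before each cycle is inserted.

\begin{theorem}[{\cite[Thms.~2.6, 2.9, 2.13 and Lem.~A.4]{MZ}}]\label{mz-thm}
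Let $y$ be a fixed-point-free involution of a finite set of integers containing $k-1$, $k$, and $k+1$.
\begin{enumerate}
\item[(a)] The number $k$ is a descent of $y$ if and only if $k+1$ is in a lower row of $\mathsf P(y)$ than $k$.
\item[(b)] One has $D_k\mathsf P(y)=\mathsf P(\sigma y\sigma)$ for some $\sigma\in\{1,(k-1,k),(k,k+1)\}$. The choice of $\sigma$ is given by a rule that depends only on the relative order of the numbers
\begin{equation}\label{six-eq} k-1,\quad k,\quad k+1,\quad y(k-1),\quad y(k),\quad y(k+1).\end{equation}
\end{enumerate}
\end{theorem}

A \defn{tail} of $z\in\cF_n$ is a fixed-point-free involution $y$ of a set of integers that is bounded below, such that $y(k)$ is defined and equal to $z(k)$ for all large $k$. For example, the cycles of $z$ with positive entries form a tail. Choose $L$ with $|y(k)-k|\leq L$ for all $k$, and let $\mathsf P_b(y)$ be the result of inserting the cycles of $y$ whose entries are at most $b$. Inserting a cycle $(a,b)$ only moves entries greater than $a\geq b-L$. Hence the row of $k$ in $\mathsf P_b(y)$ is the same for all $b\geq k+L$. Denote this row by $r_k(y)$.

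\begin{lemma}\label{periodic-lem}
If $y$ is a tail of $z\in\cF_n$, then the sequence $r_k(y)$ is eventually periodic.
\end{lemma}

\begin{proof}
The entries bumped while inserting $(a,b)$ increase and lie between $a$ and $b$, so $\mathsf P_b(y)$ has at most $L+1$ rows. Define the state at time $b$ to be the residue of $b$ modulo $n$, together with the list of rows of $\mathsf P_b(y)$ containing $b-L,\dots,b-1,b$, where $0$ marks an absent number. There are finitely many states. For large $b$, the state at time $b$ determines both $r_{b-L}(y)$ and the state at time $b+1$.
\end{proof}

For each $k$, the entries $\leq k$ in their final positions fill the diagram of a partition. So each row occurs in a period at least as often as the next row does. Thus, if the eventual period divides $n$, there is a tabloid $U$ with $r_k(y)=r_k(U)$ for all large $k$. When this holds for some tail $y$ of $z$, we say that $U$ is a \defn{limit} of $z$.

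\begin{lemma}\label{limit-lem}
Suppose $U$ is a limit of $z\in\cF_n$. Then $\Des(U)=\Des(z)$, and $\pi U$ is a limit of $\pi z\pi^{-1}$. If $D_iU\neq U$, then $D_iU$ is a limit of $szs$ for some $s\in\{s_{i-1},s_i\}$.
\end{lemma}

\begin{proof}
The first claim follows from Theorem~\ref{mz-thm}(a), and the second is clear. For the third, consider the disjoint sets $A_k:=\{k-1,k,k+1\}$ with $k\equiv i\pmod n$.

The involution of $\ZZ/n\ZZ$ induced by $z$ has no fixed points, since $z(a)=a+jn$ forces $j=0$. It therefore matches at most one pair of the residues of $A_k$. If $a,b\in A_k$ and $z(a)=b+jn$, then $z(b)=a-jn$. It follows that $z(A_k)$ has at most one element in each $A_{k'}$ with $k'\neq k$. Consequently, conjugating $z$ by permutations of the other sets $A_{k'}$ does not change the relative order of the numbers \eqref{six-eq}.

Let $y$ be a tail that exhibits $U$ as a limit. Apply Theorem~\ref{mz-thm}(b) at $k=k_0,k_0+n,k_0+2n,\dots$ in turn, where $k_0\equiv i$ is large. This is legitimate because each final row depends on only finitely many cycles. By the previous paragraph, the transpositions $\sigma$ that occur are all translates of the first one. Conjugating $y$ by all of them gives a tail of $szs$ whose large entries lie in the rows prescribed by $D_iU$.
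\end{proof}

\section{Cells in tempered $W$-graphs}\label{temp-sect}

\subsection{Iwahori--Hecke algebras and asymptotic rings}

Let $\cH$ be the Iwahori--Hecke algebra of $\hS_n$ over $\LL$. Its standard basis $\{H_w\}$ satisfies $H_yH_w=H_{yw}$ when lengths add, and $(H_s-x)(H_s+x^{-1})=0$ for each simple generator $s$. Here $\ell(\pi)=0$. The \defn{Kazhdan--Lusztig basis} consists of the bar invariant elements $\uH_w\in H_w+\sum_{y<w}x^{-1}\ZZ[x^{-1}]H_y$. In particular $\uH_s=H_s+x^{-1}$ and $\uH_{\pi w}=H_\pi\uH_w$. Write
\[\uH_y\uH_w=\sum_z h_{y,w,z}\uH_z.\]

Recall from \cite{KL} that $\uH_s\uH_w=(x+x^{-1})\uH_w$ if $sw<w$. If $sw>w$, then all $h_{s,w,z}$ are integers. In that case, if $h_{s,w,z}\neq0$ and $s'$ is a left descent of $w$ but not of $z$, then $z\in\{sw,s'w\}$.

Let $w_\lambda$ be the longest element of $S_{\lambda^\top}$, and set
\[a_\lambda:=\ell(w_\lambda)\qquad\text{and}\qquad \nu_\lambda:=\sum_{w\in S_{\lambda^\top}}x^{2\ell(w)-a_\lambda}.\]
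The left ideal $\cH\uH_{w_\lambda}$ has as a basis the elements $\uH_w$ such that $ws<w$ for all $s\in J_\lambda$.

The \defn{affine matrix-ball construction} \cite{CPY} assigns to each $w\in\hS_n$ tabloids $P(w)$ and $Q(w)=P(w^{-1})$ of a common shape $\sh(w)$. We need the following known results. See \cite[\S2]{KP} for the dictionary between cells and tabloids.

\begin{theorem}\label{known-thm}
Let $\lambda\vdash n$ have $m_i$ parts equal to $i$.
\begin{enumerate}
\item[(a)] \cite{LA,Shi,Shi2} If $h_{y,w,z}\neq0$, then $\sh(z)\leq\sh(y)$ and $\sh(z)\leq\sh(w)$.
\item[(b)] \cite[\S3]{CLP}, \cite[\S5]{KP} The left descent set of $w$ is $\Des(P(w))$, and $P(\pi w)=\pi P(w)$. If $z\in\{s_{i-1}w,s_iw\}$ and the left descent sets of $w$ and $z$ are opposite at $i$, then $P(z)=D_iP(w)$.
\item[(c)] \cite{L1,L2} If $y,w,z$ have shape $\lambda$, then $\deg h_{y,w,z}\leq a_\lambda$. The coefficients of $x^{a_\lambda}$ in these polynomials are the structure constants of a ring $\cJ_\lambda$ with $\ZZ$-basis $\{\bt_w:\sh(w)=\lambda\}$.
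\item[(d)] \cite{Xi}, \cite[\S7]{KP} The ring $\cJ_\lambda$ is isomorphic to the ring of matrices, indexed by tabloids of shape $\lambda$, over the representation ring of $\prod_i\GL_{m_i}(\CC)$. The image of $\bt_w$ has an irreducible representation in position $(P(w),Q(w))$ and zeros elsewhere. If $w_{T,U}$ corresponds to the trivial representation in position $(T,U)$, then $w_{T,U}^{-1}=w_{U,T}$ and $w_{T_\lambda,T_\lambda}=w_\lambda$.
\end{enumerate}
\end{theorem}

We abbreviate the matrix unit $\bt_{w_{T,U}}$ to $\bt_{T,U}$.

\subsection{Tempered graphs}

An \defn{$\tS_n$-graph} consists of a set $V$, a set $\Des(v)$ of simple generators for each $v\in V$, and integer weights $\omega(v,u)$. We require that the free $\LL$-module $\cV$ with basis $\{Y_v:v\in V\}$ be a module for the Hecke algebra of $\tS_n$, with
\begin{equation}\label{graph-eq}
\uH_sY_v=\begin{cases}(x+x^{-1})Y_v&\text{if }s\in\Des(v),\\
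\displaystyle\sum_{u\,:\,s\in\Des(u)}\omega(v,u)Y_u&\text{if }s\notin\Des(v),\end{cases}
\end{equation}
where all sums are finite. This is the convention of \cite{MZ}, whose label $\tau(v)$ is the complement of $\Des(v)$. There is an \defn{edge} $v\to u$ when $\omega(v,u)\neq0$ and $\Des(u)\not\subseteq\Des(v)$. Equivalently, $u\neq v$ and $Y_u$ occurs in some $\uH_sY_v$. Cells are defined using these edges.

We assume that $\cV$ extends to an $\cH$-module in which $H_\pi Y_v=Y_{\pi v}$ for a permutation $\pi$ of $V$. Nothing is lost by this, as any graph can be replaced by the disjoint union of its $n$ rotations. The \defn{degree} of $h\in\cH$ on $\cV$ is the supremum of the degrees of its matrix entries in the basis $\{Y_v\}$.

\begin{definition}\label{tempered-def}
An $\tS_n$-graph is \defn{tempered} if the following conditions hold.
\begin{enumerate}
\item[(T1)] There is a symmetric $\LL$-bilinear form on $\cV$ with values in $\ZZ((x^{-1}))$, such that $H_{w^{-1}}$ is adjoint to $H_w$ for all $w\in\hS_n$ and $\langle Y_u,Y_v\rangle\in\delta_{uv}+x^{-1}\ZZ[[x^{-1}]]$ for all $u,v\in V$.
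\item[(T2)] The degrees of the elements $H_w$ on $\cV$ have a common upper bound.
\end{enumerate}
\end{definition}

In this case $\uH_{w^{-1}}$ is adjoint to $\uH_w$, and the degrees of the elements $\uH_w$ are also bounded above. We write $\ZZ V$ for the $\ZZ$-span of the basis. We call a submodule of $\cV$ \defn{based} if it is spanned by a subset of the basis. The quotient by a based submodule again comes from an $\tS_n$-graph.

The next lemma removes the lowest layer of a tempered graph. Its use of leading coefficients and orthogonality follows Lusztig \cite{L1,L2} and Geck \cite{Geck}. The limit in part (d) is modeled on the completion of $\cH$ in \cite{L2}.

\begin{lemma}\label{layer-lem}
Consider a tempered graph and a partition $\lambda\vdash n$ such that $\uH_w\cV=0$ whenever $\sh(w)<\lambda$.
\begin{enumerate}
\item[(a)] Each $\uH_w$ with $\sh(w)=\lambda$ has degree at most $a_\lambda$ on $\cV$. Letting $\bt_w$ act by the coefficient of $x^{a_\lambda}$ in the matrix of $\uH_w$ defines an action of $\cJ_\lambda$ on $\ZZ V$, possibly not unital, in which $\bt_{w^{-1}}$ is the transpose of $\bt_w$.
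\item[(b)] There are disjoint sets $V_T\subseteq V$, indexed by the tabloids of shape $\lambda$, such that $\bt_{T,T}$ is the coordinate projection onto $\ZZ V_T$. Up to signs, $\bt_{T,U}$ maps the basis of $\ZZ V_U$ bijectively to the basis of $\ZZ V_T$. Moreover $V_{T_\lambda}=\{v\in V:J_\lambda\subseteq\Des(v)\}$.
\item[(c)] Suppose $Q(w)=T_\lambda$ and $v\in V_{T_\lambda}$. Then $\uH_wY_v=\nu_\lambda\bt_wY_v$ and $\bt_wY_v\in\cH Y_v$. For all $y\in\hS_n$,
\begin{equation}\label{action-eq}
\uH_y\,(\bt_wY_v)=\sum_{z\,:\,Q(z)=T_\lambda}h_{y,w,z}\,\bt_zY_v.
\end{equation}
\item[(d)] The span $\cU$ of the elements $Y_v$ with $v\in\bigsqcup_TV_T$ is a submodule. It contains $\uH_w\cV$ whenever $\sh(w)=\lambda$, and the graph of $\cV/\cU$ is tempered.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a:=a_\lambda$.

(a) We may assume that some $\uH_w$ of shape $\lambda$ acts nontrivially. By (T2) these elements have a largest degree $d$. Let $\gamma_w$ be the coefficient of $x^d$ in the matrix of $\uH_w$. This is an integer matrix with finitely many nonzero entries in each column. Comparing coefficients of $x^d$ in $\langle\uH_wY_v,Y_u\rangle=\langle Y_v,\uH_{w^{-1}}Y_u\rangle$ shows that $\gamma_{w^{-1}}$ is the transpose of $\gamma_w$.

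When $y$ and $w$ have shape $\lambda$, Theorem~\ref{known-thm}(a) and our hypothesis give the operator identity
\begin{equation}\label{product-eq}
\uH_y\uH_w=\sum_{\sh(z)=\lambda}h_{y,w,z}\uH_z.
\end{equation}
The left side has degree at most $2d$, and the right side has degree at most $a+d$. Choose $w$ with $\gamma_w\neq0$. For $y=w^{-1}$, the coefficient of $x^{2d}$ on the left is $\gamma_w^\top\gamma_w\neq0$, so $d\leq a$. For $y=w_{P(w),P(w)}$, the coefficient of $x^{a+d}$ on the right is $\gamma_w\neq0$, so $d\geq a$. Note that this second inequality does not use (T1). Thus $d=a$, and taking coefficients of $x^{2a}$ in \eqref{product-eq} shows that $\bt_w\mapsto\gamma_w$ is multiplicative.

(b) The matrix $(e_{uv})$ of $\bt_{T,T}$ is integral, symmetric, and idempotent. Hence $e_{vv}=\sum_ue_{uv}^2$, which forces the matrix to be diagonal with entries in $\{0,1\}$. This defines the sets $V_T$, and they are disjoint because the idempotents are orthogonal. The operator $\bt_{T,U}$ and its transpose $\bt_{U,T}$ are inverse maps between $\ZZ V_U$ and $\ZZ V_T$. They therefore preserve integer vectors of length one.

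By \eqref{graph-eq}, the image of $\uH_s$ is contained in the span of the $Y_v$ with $s\in\Des(v)$. So the image of $\uH_{w_\lambda}$ lies in the span of the $Y_v$ with $J_\lambda\subseteq\Des(v)$. On this span $H_s=x$ for all $s\in J_\lambda$, so $\uH_{w_\lambda}$ acts by the scalar $\nu_\lambda$, which is monic of degree $a$. This identifies $V_{T_\lambda}$.

(c) Write $\uH_w=h\uH_{w_\lambda}$ with $h\in\cH$, so that $\uH_wY_v=\nu_\lambda hY_v$. The matrix of $\uH_w$ is invariant under $x\mapsto x^{-1}$, because $\uH_w$ is an integer polynomial in $H_\pi^{\pm1}$ and the elements $\uH_s$. The coefficients of $hY_v$ are therefore Laurent polynomials that are invariant under $x\mapsto x^{-1}$. By (a) they have degree at most zero, so they are constants. Comparing coefficients of $x^a$ gives $hY_v=\bt_wY_v$.

If $h_{y,w,z}\neq0$, then $J_\lambda\subseteq\Des(Q(z))$. By Lemma~\ref{tabloid-lem}(a), either $Q(z)=T_\lambda$ or $\sh(z)<\lambda$. Applying $\uH_y\uH_w$ to $Y_v$ and dividing by $\nu_\lambda$ now gives \eqref{action-eq}.

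(d) By (b), the vectors $\bt_wY_v$ in (c) span $\cU$. So $\cU$ is a submodule by \eqref{action-eq}. Every $\bt_w$ kills the basis vectors outside $\cU$, so the elements $\uH_w$ of shape $\lambda$ have degree less than $a$ on $\cV/\cU$. The inequality $d\geq a$ from (a), applied to this quotient, shows that they all act as zero on it.

Condition (T2) passes to $\cV/\cU$, so it remains to construct a form. Let $\cL$ be the $\ZZ[x^{-1}]$-span of the basis, and put
\[\rho:=x^{-a}\sum_T\uH_{w_{T,T}}\qquad\text{and}\qquad\theta:=1-\rho.\]
These operators are self-adjoint. We have $\rho\cL\subseteq\cL\cap\cU$, and modulo $x^{-1}$ the operator $\rho$ is the coordinate projection onto $\cU$. Hence
\begin{equation}\label{theta-eq}
\theta^k(\cL\cap\cU)\subseteq x^{-k}(\cL\cap\cU)
\qquad\text{and}\qquad
(\theta^k-\theta^{k+1})\cL\subseteq x^{-k}(\cL\cap\cU).
\end{equation}
It follows that $\langle A,B\rangle':=\lim_{k\to\infty}\langle A,\theta^kB\rangle$ exists in $\ZZ((x^{-1}))$, is symmetric, and vanishes when $B\in\cU$. If $Y_v\notin\cU$, then $\theta^kY_v\in Y_v+x^{-1}\cL$ for all $k$. So the basis of $\cV/\cU$ is almost orthonormal for the new form.

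Finally, $H_w(A-\theta^kA)$ belongs to $x^j(\cL\cap\cU)$ for some $j$ independent of $k$. By \eqref{theta-eq} and the self-adjointness of $\theta$, its pairing with $\theta^kB$ tends to zero. Therefore
\[\langle H_wA,B\rangle'=\lim_k\langle H_w\theta^kA,\theta^kB\rangle=\lim_k\langle\theta^kA,H_{w^{-1}}\theta^kB\rangle=\langle A,H_{w^{-1}}B\rangle'.\qedhere\]
\end{proof}

\begin{theorem}\label{structure-thm}
In any tempered $\tS_n$-graph, one can assign to each vertex $v$ a tabloid $T(v)$, of shape $\lambda(v)$ say, so that the following properties hold.
\begin{enumerate}
\item[(a)] One has $\Des(T(v))=\Des(v)$ and $T(\pi v)=\pi T(v)$.
\item[(b)] If $u\to u'$ is an edge, then $\lambda(u')\leq\lambda(u)$. Equality holds if and only if $u$ and $u'$ are in the same cell.
\item[(c)] If $u\to u'$ is an edge within a cell, and $\Des(u)$ and $\Des(u')$ are opposite at $i$, then $T(u')=D_iT(u)$.
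\item[(d)] Let $\cV_{<\lambda}$ be the span of the $Y_v$ with $\lambda(v)<\lambda$. Then $\cV/\cV_{<\lambda}$ satisfies the hypotheses of Lemma~\ref{layer-lem}, and the sets $V_T$ in that lemma are the fibers of $v\mapsto T(v)$. In particular, \eqref{action-eq} gives all edges between vertices of shape $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a lower set $I$ of partitions of $n$, let $\cV_I$ be the set of elements of $\cV$ that have a nonzero $\LL$-multiple in $\sum_{\sh(w)\in I}\uH_w\cV$. We claim that $\cV_I$ is a based submodule with tempered quotient. This is clear if $I$ is empty. Otherwise, let $\lambda\in I$ be maximal. By induction, Lemma~\ref{layer-lem} applies to $\cV/\cV_{I\setminus\{\lambda\}}$. The preimage of $\cU$ in $\cV$ is based. It contains $\cV_I$ by part (d) of the lemma, and it is contained in $\cV_I$ by parts (b) and (c). This proves the claim. Since a sum of based submodules is based, we also have $\cV_{I\cup I'}=\cV_I+\cV_{I'}$.

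For each $\lambda$, apply Lemma~\ref{layer-lem} to $\cV/\cV_{\{\mu:\mu<\lambda\}}$. This defines a set $V_T$ for every tabloid $T$. Let $V_\lambda$ be the union of the sets $V_T$ of shape $\lambda$. Then $u\in V_\lambda$ if and only if $\lambda$ is minimal among the partitions with $Y_u\in\cV_{\{\mu:\mu\leq\lambda\}}$. So the sets $V_\lambda$ cover $V$, and those with $\lambda\in I$ index a basis of $\cV_I$.

Let $u\in V_T$, where $T$ has shape $\lambda$. By Lemma~\ref{layer-lem}(b), in the quotient we have
\begin{equation}\label{uv-eq}
Y_u=\pm\bt_wY_v\qquad\text{for $w=w_{T,T_\lambda}$ and some $v\in V_{T_\lambda}$.}
\end{equation}
By \eqref{action-eq}, the vector $\uH_sY_u$ equals $(x+x^{-1})Y_u$ if $sw<w$, and has integer coefficients otherwise. Hence $\Des(u)=\Des(P(w))=\Des(T)$. Similarly $Y_{\pi u}=\pm\bt_{\pi w}Y_v$, so $\pi u\in V_{\pi T}$.

Now $Y_u$ occurs in $\uH_wY_v$ and $Y_v$ occurs in $\uH_{w^{-1}}Y_u$, so these two vectors lie in the same based submodules of $\cV$. If $u$ also belongs to $V_\mu$, then so does $v$. In that case $J_\lambda=\Des(v)$ is the descent set of a tabloid of shape $\mu$, so $\mu\leq\lambda$ by Lemma~\ref{tabloid-lem}(a). By symmetry $\mu=\lambda$. Thus the sets $V_T$ partition $V$, and we define $T(u):=T$ for $u\in V_T$. We have proved (a), (d), and the inequality in (b). In particular, the shape is constant on cells.

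Suppose $u\to u'$ is an edge with $u,u'\in V_\lambda$. Choose $s\in\Des(u')\setminus\Des(u)$, and take $w$ and $v$ as in \eqref{uv-eq}. By \eqref{action-eq}, the vector $Y_{u'}$ occurs in $\bt_zY_v=\pm\bt_z\bt_{w^{-1}}Y_u$ for some $z$ with $h_{s,w,z}\neq0$. Taking transposes, we see that $Y_u$ occurs in $\bt_w\bt_{z^{-1}}Y_{u'}$. As $wz^{-1}\in\tS_n$, the product $\bt_w\bt_{z^{-1}}$ is a combination of elements $\bt_y$ with $y\in\tS_n$. So $Y_u$ occurs in $\uH_yY_{u'}$ for some $y\in\tS_n$, and there is a directed path from $u'$ to $u$. This proves (b).

For (c), choose $s$ in the previous paragraph to lie in $\{s_{i-1},s_i\}$. Since $P(z)=T(u')$, the left descent sets of $w$ and $z$ are opposite at $i$. Hence $z\in\{s_{i-1}w,s_iw\}$, and Theorem~\ref{known-thm}(b) gives $T(u')=D_iT(u)$.
\end{proof}

\subsection{Gelfand cells}

The same arguments apply to $S_n$, for any $n\geq1$. One omits $\pi$, replaces tabloids by standard tableaux, and takes $P$ and $Q$ to be the Robinson--Schensted tableaux. Theorem~\ref{known-thm} is then classical, with $\cJ_\lambda$ a matrix ring over $\ZZ$ whose matrix units are the elements $\bt_w$. The last assertion below is the conjecture from \cite{MZ1,MZ} that was first proved in \cite{Z2}.

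\begin{corollary}\label{finite-cor}
Each cell of the Gelfand $S_n$-graphs $\mGamma$ and $\nGamma$ is isomorphic, with its labels and edge weights, to a Kazhdan--Lusztig left cell of $S_n$. In particular, an edge of negative weight always joins different cells, and every cell is a molecule.
\end{corollary}

\begin{proof}
Each $H_s$ has a symmetric matrix in the standard bases of \cite[Thms.~3.5 and 3.6]{MZ}. Declaring these bases orthonormal therefore gives (T1), and (T2) holds by finiteness. Fix $v\in V_{T_\lambda}$. By Lemma~\ref{layer-lem}, the vectors $\bt_wY_v$ with $Q(w)=T_\lambda$ are distinct basis vectors up to sign, and they multiply like the basis of a left cell. As $v$ varies, the corresponding sets of vertices partition $V_\lambda$. They are thus the cells of shape $\lambda$.

A left cell of $S_n$ is connected by dual Knuth moves, which are bidirected edges of weight $1$. A bidirected edge in a Gelfand graph joins $z$ to $szs$ for some $s$ \cite[Lem.~3.10]{MZ}, so it also has weight $1$ by \cite[Prop.~3.9]{MZ}. Hence all the signs attached to one cell agree.
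\end{proof}

\section{Cells in affine fixed-point-free $W$-graphs}\label{aff-sect}

\subsection{Affine modules}

Recall our sign $\varepsilon$. From now on $\cV$ is the free $\LL$-module with basis $\{M_z:z\in\cF_n\}$.

\begin{theorem}[{\cite{RV}, \cite[\S3 and Thm.~4.19]{Marberg}, \cite[\S4]{Z1}}]\label{module-thm}
The Hecke algebra of $\tS_n$ acts on $\cV$ by
\[
H_sM_z=\begin{cases}
M_{szs}&\text{if }z(i)<z(i+1),\\
\varepsilon x^{\varepsilon}M_z&\text{if }z(i)=i+1,\\
M_{szs}+(x-x^{-1})M_z&\text{otherwise,}
\end{cases}
\qquad\text{for }s=s_i.
\]
There is a unique compatible bar operator on $\cV$ that fixes $M_z$ for $z=s_1s_3\cdots s_{n-1}$ and for $z=s_2s_4\cdots s_n$. There is a unique bar invariant basis
\[Y_z\in M_z+\sum_{\ell(y)<\ell(z)}x^{-1}\ZZ[x^{-1}]M_y.\]
This basis satisfies \eqref{graph-eq} with $\omega(y,z)=\mu_{yz}+\mu_{zy}$, where $\mu_{yz}$ is the coefficient of $x^{-1}M_y$ in $Y_z$. If $szs\neq z$, then $\omega(z,szs)=1$.
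\end{theorem}

We denote the resulting graph by $\amGamma$ if $\varepsilon=1$ and by $\anGamma$ if $\varepsilon=-1$. The second is the graph $\Gamma^{\mathbf n}_n$ of \cite{Z3}. The first is $\Gamma^{\mathbf m}_n$ with its labels complemented and its edges reversed, which does not affect cells.

The rule $H_\pi M_z=M_{\pi z\pi^{-1}}$ makes $\cV$ an $\cH$-module, and by uniqueness $H_\pi Y_z=Y_{\pi z\pi^{-1}}$. Each of the two conjugacy classes in $\cF_n$ spans a direct summand for the Hecke algebra of $\tS_n$, so edges preserve parity. Conjugation by $\pi$ reverses parity.

\begin{proposition}\label{tempered-prop}
The graphs $\amGamma$ and $\anGamma$ are tempered.
\end{proposition}

\begin{proof}
In the basis $\{M_z\}$, each $H_s$ is symmetric and $H_\pi$ is a permutation matrix. So the form that makes this basis orthonormal satisfies (T1). The transition matrices between $\{M_z\}$ and $\{Y_z\}$ have entries in $\ZZ[x^{-1}]$. Hence it suffices to check (T2) in the basis $\{M_z\}$, and for $w\in\tS_n$.

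Expand $H_wM_z$ using a reduced word for $w$. The terms are indexed by walks starting at $z$. At the letter $s$, a walk either moves from $y$ to $sys\neq y$ with weight $1$, or stays at $y$ with a weight of degree at most $1$. It can stay only if $ys<y$.

Let $\xi:=x-x^{-1}$. In $\cH$, the product $H_sH_yH_s$ is an $\NN[\xi]$-combination of standard basis elements. It contains $H_{sys}$, and if $y$ is an involution with $ys<y$ then it contains $\xi^2H_y$. So a walk that stays $m$ times produces a coefficient of degree at least $2m$ in $H_wH_zH_{w^{-1}}$. By Lusztig's theorem \cite[Thm.~7.2]{L1}, the structure constants of the standard basis of $\cH$ have degree at most $\binom n2$. Hence $2m\leq2\binom n2$, and all coefficients of $H_wM_z$ have degree at most $\binom n2$.
\end{proof}

Theorem~\ref{structure-thm} now attaches a tabloid $T(z)$ to each $z\in\cF_n$. The next result computes it. It is an analogue of the description of $P(w)$ by asymptotic Schensted insertion in \cite[Thm.~7.3]{CPY}.

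\begin{theorem}\label{insertion-thm}
If $y$ is any tail of $z\in\cF_n$, then $r_k(y)=r_k(T(z))$ for all large $k$. Thus the Beissinger tabloid of $z$ is well-defined and equal to $T(z)$.
\end{theorem}

\begin{proof}
First suppose that $U$ is a limit of $z$. By Lemma~\ref{limit-lem} we have $\Des(U)=\Des(z)=\Des(T(z))$. We claim that the set of all pairs $(U,T(z))$ arising in this way is stable under $\pi$ and each $D_i$. This is clear for $\pi$. If $D_i$ fixes $U$, then it also fixes $T(z)$. Otherwise $D_iU$ is a limit of some $z'=szs$, and $\Des(z)$ and $\Des(z')$ are opposite at $i$. Since $\omega(z,z')=\omega(z',z)=1$, there are edges in both directions between $z$ and $z'$. So $T(z')=D_iT(z)$ by Theorem~\ref{structure-thm}(c). This proves the claim, and Lemma~\ref{tabloid-lem}(b) gives $U=T(z)$.

In general, Lemma~\ref{periodic-lem} shows that $r_k(y)$ has an eventual period $m$ divisible by $n$. Regard $z$ as an element of $\cF_m$, and let $T'$ be its tabloid in the $\tS_m$-graph. By the previous paragraph, $r_k(y)=r_k(T')$ for large $k$. But $z$ commutes with $\pi^n$, so $\pi^nT'=T'$ by Theorem~\ref{structure-thm}(a). Hence $r_k(y)$ is eventually $n$-periodic, and the previous paragraph applies in $\cF_n$.
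\end{proof}

\subsection{Hafnians and Pfaffians}

We must still find out which shapes occur, and how many cells have a given shape. For this we set $x=1$ and extend scalars to $\CC$. This turns $\cV$ and $\cV_{<\lambda}$ into representations $\bV$ and $\bV_{<\lambda}$ of $\hS_n$. The method is a loop version of the classical description of highest weight vectors in $S(S^2\CC^n)$ and $S(\Lambda^2\CC^n)$ by minors and Pfaffians \cite{Howe}. It is suggested by the link between cells and extremal weight modules in \cite{BN}.

Fix $\lambda\vdash n$ with $m_i$ parts equal to $i$. Write $c=(c_1,\dots,c_n):=\lambda^\top$, padded with zeros. Let $\bV^c$ be the space of $S_c$-invariants in $\bV$. By \eqref{graph-eq} it has the basis $\{Y_z:J_\lambda\subseteq\Des(z)\}$. So by Lemma~\ref{tabloid-lem}(a), the quotient
\[\cE_\lambda:=\bV^c/(\bV^c\cap\bV_{<\lambda})\]
has the basis $\{Y_z:T(z)=T_\lambda\}$. The same lemma, together with Lemma~\ref{layer-lem}(b,c) and induction, shows that
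\begin{equation}\label{generate-eq}
\bV_{<\lambda}=\sum_{\mu<\lambda}\CC\hS_n\cdot\bV^{\mu^\top}.
\end{equation}

For $a\in[n]$, let $X_a\in\hS_n$ subtract $n$ from the integers congruent to $a$ and fix all others. The algebra $\cZ:=\CC[X_1^{\pm1},\dots,X_n^{\pm1}]^{S_c}$ acts on $\cE_\lambda$. The group generated by the $X_a$ has finitely many orbits on $\cF_n$. Hence $\bV$, and therefore $\cE_\lambda$, is a finitely generated module over the noetherian ring $\cZ$. A \defn{point} of $\cZ$, meaning a homomorphism $\cZ\to\CC$, is given by a sequence $E=(E_1,\dots,E_n)$ of multisets in $\CC^\times$ with $|E_i|=c_i$.

Consider matrices $g=(g_{ij})_{i,j\in\ZZ}$ with $g_{i+n,j+n}=g_{ij}$ and with finitely many nonzero entries in each row. We identify these with $n\times n$ matrices over $\CC[t,t^{-1}]$ by setting $g_{ij}(t):=\sum_kg_{i,j+kn}t^k$. Transposition then becomes $g^*(t):=g(t^{-1})^\top$. Let $\cX$ be the space of such matrices $B$ with $B^*=\varepsilon B$. A \defn{polynomial} on $\cX$ is a polynomial in finitely many of the numbers $B_{ij}$.

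Let $\beta:\ZZ\to\ZZ$ be any map with $\beta(a+n)=\beta(a)+n$. Its \defn{content} is the sequence whose $i$th term, for $i\in[n]$, counts the $a\in[n]$ with $\beta(a)\equiv i\pmod n$. For $B\in\cX$ define
\[\Hf_\beta(B):=\sum_{z\in\cF_n}\Bigl(\prod_{(a,b)}B_{\beta(a)\beta(b)}\Bigr)M_z\in\bV,\]
where the product is over the cycles $a<b=z(a)$ modulo translation by $n$. The sum is finite. For $w\in\hS_n$, for any matrix $g$, and for any map $\alpha$ of the same kind as $\beta$, we have
\begin{equation}\label{hf-eq}
w\,\Hf_\beta(B)=\Hf_{\beta w^{-1}}(B)
\qquad\text{and}\qquad
\Hf_\alpha(gBg^*)=\sum_\beta\Bigl(\prod_{a\in[n]}g_{\alpha(a)\beta(a)}\Bigr)\Hf_\beta(B).
\end{equation}
The first identity is immediate for $w=\pi$ and for $w=s_i$. The second follows by expanding each factor, since the endpoints of the chosen cycles represent every residue once.

Let $\beta_c$ be the map of content $c$ that restricts to a weakly increasing map $[n]\to[n]$. We write $\Hf_c$ for $\Hf_{\beta_c}$. Every map of content $c$ has the form $\beta_cw^{-1}$ with $w\in\hS_n$. A polynomial $f$ on $\cX$ has \defn{weight} $c$ if $f(gBg^*)=\prod_ig_{ii}^{c_i}\cdot f(B)$ for all constant diagonal matrices $g$.

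\begin{lemma}\label{dual-lem}
The map $\phi\mapsto\phi\circ\Hf_c$ is a bijection from the linear functionals on $\bV^c$ to the formal linear combinations of monomials of weight $c$. The coefficients of the monomials in $\Hf_c$ form a $\ZZ$-basis for the $\ZZ$-span of $\{Y_z:J_\lambda\subseteq\Des(z)\}$.
\end{lemma}

\begin{proof}
Take as coordinates on $\cX$ the entries $B_{ij}$ with $i\leq j$ modulo translation, omitting $i=j$ if $\varepsilon=-1$. Each $z\in\cF_n$ contributes to $\Hf_c$ either a monomial of weight $c$ or zero. Every such monomial arises, and the involutions that give a fixed monomial form one $S_c$-conjugacy class. If $z$ contributes zero, then $\varepsilon=-1$ and some cycle of $z$ lies in a fiber of $\beta_c$. In that case a transposition in $S_c$ negates $M_z$. So the coefficients of $\Hf_c$ are orbit sums that form a basis for the $S_c$-invariants in the lattice $\bigoplus_z\ZZ M_z=\bigoplus_z\ZZ Y_z$.
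\end{proof}

Let $\cX_d\subset\cX$ be the finite-dimensional subspace whose entries involve only $t^{-d},\dots,t^d$. A formal combination as in Lemma~\ref{dual-lem} restricts to an ordinary polynomial on each $\cX_d$, and so defines a function on $\cX$. We call any function with this property \defn{regular}.

Set $\delta:=t-t^{-1}$. For $i\in[n]$, let $\Delta_i(B)$ be the leading $i\times i$ minor of $B(t)$, divided by $\delta$ if $\varepsilon=-1$ and $i$ is odd. This is a Laurent polynomial invariant under $t\mapsto t^{-1}$. The \defn{basic functions} on $\cX$ are as follows.
\begin{itemize}
\item If $\varepsilon=-1$, $i$ is even, and $p=\pm1$, then $\Pf_{i,p}(B)$ is the Pfaffian of the leading $i\times i$ block of $B(p)$.
\item For all other $i\in[n]$ and $p\in\CC^\times$, the function $\Delta_{i,p}=\Delta_{i,p^{-1}}$ is the value of $\Delta_i$ at $t=p$.
\end{itemize}
Let $B_0\in\cX$ be the identity matrix if $\varepsilon=1$, and the direct sum of $n/2$ copies of $\left(\begin{smallmatrix}\delta&1\\-1&0\end{smallmatrix}\right)$ if $\varepsilon=-1$. Every basic function takes the value $1$ at $B_0$.

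Let $E=(E_1,\dots,E_n)$ be a sequence of finite multisets in $\CC^\times$. A regular function $f$ is \defn{$E$-semi-invariant} if, for all lower triangular matrices $g$ over $\CC[t,t^{-1}]$,
\[f(gBg^*)=\chi_E(g)f(B)\qquad\text{where}\qquad\chi_E(g):=\prod_{i\in[n]}\prod_{p\in E_i}g_{ii}(p).\]
Every product of basic functions is $E$-semi-invariant for
\begin{equation}\label{EZ-eq}E_i=Z_i\sqcup Z_{i+1}\sqcup\dots\sqcup Z_n.\end{equation}
Here each factor $\Delta_{i,p}$ contributes $p$ and $p^{-1}$ to the multiset $Z_i$, and each factor $\Pf_{i,p}$ contributes $p$. The product has weight $c$ if and only if $|Z_i|=m_i$ for all $i$. The following converse is proved in Appendix~\ref{app-sect}.

\begin{theorem}\label{semi-thm}
Every $E$-semi-invariant regular function on $\cX$ is a scalar multiple of a product of basic functions.
\end{theorem}

Call $\lambda$ \defn{admissible} if $m_i$ is even for all $i$ in the row case, and for all odd $i$ in the column case. For admissible $\lambda$, define
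\[
K_\lambda:=\prod_i\Sp_{m_i}(\CC)\quad\text{if }\varepsilon=1,
\qquad
K_\lambda:=\prod_{i\text{ odd}}\Sp_{m_i}(\CC)\times\prod_{i\text{ even}}\mathrm O_{m_i}(\CC)\quad\text{if }\varepsilon=-1.
\]
These are the reductive centralizers mentioned in the introduction. The sequences $(Z_1,\dots,Z_n)$ that come from products of basic functions of weight $c$ are exactly the lists of eigenvalues of elements of $K_\lambda$. Let $\Omega_\lambda$ be the corresponding set of points \eqref{EZ-eq} of $\cZ$. It parametrizes the semisimple conjugacy classes of $K_\lambda$. If $\lambda$ is not admissible, then there are no such products and we set $\Omega_\lambda:=\varnothing$. For $E\in\Omega_\lambda$, let $f_E$ be the corresponding product, and let $\phi_E$ be the functional on $\bV^c$ with $f_E=\phi_E\circ\Hf_c$.

\begin{theorem}\label{support-thm}
Each $\phi_E$ with $E\in\Omega_\lambda$ descends to a functional on $\cE_\lambda$ with $\phi_E(\tau A)=\tau(E)\phi_E(A)$ for $\tau\in\cZ$. The $\cZ$-module $\cE_\lambda$ is generated by $\Hf_c(B_0)$, and is isomorphic to the coordinate ring of $\Omega_\lambda$.
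\end{theorem}

\begin{proof}
For a diagonal matrix $g$ over $\CC[t,t^{-1}]$, the identities \eqref{hf-eq} give
\begin{equation}\label{diag-eq}
\Hf_c(gBg^*)=\tau_g\Hf_c(B)\qquad\text{where }\tau_g:=\prod_{a\in[n]}g_{\beta_c(a)\beta_c(a)}(X_a).
\end{equation}
The elements $\tau_g$ span $\cZ$ by polarization, and $\tau_g(E)=\chi_E(g)$.

Now let $g$ be lower triangular, and expand $\Hf_c(gBg^*)$ by \eqref{hf-eq}. For each $\beta$ that contributes and each $a\in[n]$, the representative of $\beta(a)$ in $[n]$ is at most $\beta_c(a)$. If one of these inequalities is strict, then the sorted content of $\beta$ is $\mu^\top$ for some $\mu<\lambda$. The vector $\Hf_\beta(B)$ is then fixed by a conjugate of $S_{\mu^\top}$, so it lies in $\bV_{<\lambda}$ by \eqref{generate-eq}. Thus \eqref{diag-eq} holds modulo $\bV_{<\lambda}$ for all lower triangular $g$.

Suppose $\phi\neq0$ is a functional on $\cE_\lambda$ on which $\cZ$ acts through a point $E$. By the previous paragraph, $\phi\circ\Hf_c$ is $E$-semi-invariant. Theorem~\ref{semi-thm} shows that $E\in\Omega_\lambda$ and that $\phi$ is a multiple of $\phi_E$. In particular $\phi(\Hf_c(B_0))\neq0$. A nonzero finitely generated $\cZ$-module has a one-dimensional quotient. So $\Hf_c(B_0)$ generates $\cE_\lambda$, and the support of $\cE_\lambda$ is contained in $\Omega_\lambda$.

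Next let $E\in\Omega_\lambda$, and let $e$ be the averaging idempotent of $S_c$. By \eqref{generate-eq} and Lemma~\ref{dual-lem}, the space $\bV^c\cap\bV_{<\lambda}=e\bV_{<\lambda}$ is spanned by the vectors $e\,\Hf_\beta(B)$ where $\beta$ has content $\mu^\top$ for some $\mu<\lambda$. By \eqref{hf-eq},
\[f_E(gBg^*)=\sum_\beta\Bigl(\prod_{a\in[n]}g_{\beta_c(a)\beta(a)}\Bigr)\phi_E(e\,\Hf_\beta(B)).\]
Two maps $\beta$ give the same monomial in the entries of $g$ only if they differ by an element of $S_c$, and then they give the same vector $e\,\Hf_\beta(B)$. Grade monomials by $\NN^n$, letting $g_{ij}$ have as its degree the unit vector indexed by the residue of $j$. The monomial attached to $\beta$ has degree equal to the content of $\beta$.

By the Cauchy--Binet formula, each monomial in $\Delta_{i,p}(gBg^*)$ has degree equal to a sum of two $0/1$ vectors with $i$ ones. By the analogous formula for Pfaffians, each monomial in $\Pf_{i,p}(gBg^*)$ has degree equal to one such vector. So for every monomial in $f_E(gBg^*)$, the first $k$ coordinates of its degree sum to at most $\sum_j\min(k,\lambda_j)=c_1+\dots+c_k$. This rules out the degrees $\mu^\top$ with $\mu<\lambda$. Hence $\phi_E$ descends to $\cE_\lambda$. By \eqref{diag-eq} the algebra $\cZ$ acts on it through $E$, so the support of $\cE_\lambda$ is exactly $\Omega_\lambda$.

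It remains to show that the annihilator of $\cE_\lambda$ is a radical ideal. Give $\cE_\lambda$ the Hermitian form for which its basis $\{Y_z\}$ is orthonormal. Let $\tau\mapsto\tau^\dagger$ be the antilinear map of $\CC\hS_n$ with $w\mapsto w^{-1}$, and note that it preserves $\cZ$. For $\tau\in\cZ$, write $\tau\uH_{w_\lambda}=\sum_wb_w\uH_w$ at $x=1$. Since $\tau$ commutes with $\uH_{w_\lambda}$, we have $\tau^\dagger\uH_{w_\lambda}=\sum_w\overline{b_w}\,\uH_{w^{-1}}$. By Lemma~\ref{layer-lem}(c), the elements $\tau$ and $\tau^\dagger$ act on $\cE_\lambda$ as $\sum b_w\bt_w$ and $\sum\overline{b_w}\,\bt_{w^{-1}}$, summed over $w$ of shape $\lambda$. These operators are adjoint, so $\tau$ acts as a normal operator. A nilpotent normal operator is zero.
\end{proof}

\subsection{Affine cells}

\begin{theorem}\label{main-thm}
A partition $\lambda\vdash n$ is the shape of a vertex of $\amGamma$ or $\anGamma$ if and only if it is admissible. In this case the vertices of shape $\lambda$ form exactly two cells, one of each parity. Shapes weakly decrease along edges.
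\end{theorem}

\begin{proof}
The last assertion is part of Theorem~\ref{structure-thm}. The first follows from Theorem~\ref{support-thm}, since there are vertices of shape $\lambda$ if and only if $\cE_\lambda\neq0$. Assume $\lambda$ is admissible. By Theorem~\ref{structure-thm}(b), there are no edges between distinct cells of shape $\lambda$. These cells are permuted by $\pi$, and we first show that they form one orbit.

If not, then the vertices of shape $\lambda$ split into two nonempty $\pi$-stable unions of cells. Each spans an $\hS_n$-submodule of $\bV/\bV_{<\lambda}$. By Lemma~\ref{layer-lem}(b,c), each contains a vertex with tabloid $T_\lambda$. So $\cE_\lambda=\cE'\oplus\cE''$ for nonzero $\cZ$-submodules spanned by complementary parts of the basis. As $\cE_\lambda$ is cyclic, the supports of $\cE'$ and $\cE''$ are disjoint nonempty closed sets whose union is $\Omega_\lambda$.

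Call $E\in\Omega_\lambda$ a \defn{sign point} if all of its entries are $\pm1$. The functions $\Delta_{i,\pm1}$ and $\Pf_{i,\pm1}$ have integer coefficients, and modulo $2$ they do not depend on the sign. So the functions $f_E$ for all sign points $E$ have integer coefficients and are congruent to each other modulo $2$. By Lemma~\ref{dual-lem}, the number $\phi_E(Y_z)$ is then an integer whose parity does not depend on the sign point $E$.

The vector $\Hf_c(B_0)$ is an integer combination of the $Y_z$, and $\phi_E(\Hf_c(B_0))=1$. Hence there is a basis vector $Y_z$ of $\cE_\lambda$ such that $\phi_E(Y_z)$ is odd for every sign point. Say $Y_z\in\cE'$. Then all sign points lie in the support of $\cE'$. But every point of $\Omega_\lambda$ is joined to a sign point by a path in $\Omega_\lambda$, obtained by moving the parameter $p$ of each factor $\Delta_{i,p}$ to $1$. So the support of $\cE''$ is empty, which is a contradiction.

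Since $\pi^n$ acts trivially on $\cF_n$, the cells of shape $\lambda$ now form a finite orbit $\{\pi^k\mathcal C:k\in\ZZ/d\ZZ\}$ of some size $d$. This grades $\cE_\lambda$ by $\ZZ/d\ZZ$. As $X_a\in\pi^{-1}\tS_n$, a homogeneous element of $\cZ$ of degree $j$ lowers this grading by $j$. Let $\zeta$ be a primitive $d$th root of unity. Multiplying $\phi_E$ by $\zeta^{-k}$ in degree $k$ gives a nonzero functional on which $\cZ$ acts through $\zeta E$. So $\Omega_\lambda$ is stable under multiplication by $\zeta$.

The identity of $K_\lambda$ gives the point of $\Omega_\lambda$ whose entries are all $1$. Hence the point whose entries are all $\zeta$ is also in $\Omega_\lambda$. Every multiset in a point of $\Omega_\lambda$ is stable under inversion, so $\zeta=\zeta^{-1}$ and $d\leq2$. Finally $d\neq1$, because each cell has a single parity and $\pi$ reverses it.
\end{proof}

\begin{corollary}
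Every cell of $\amGamma$ is infinite. A cell of $\anGamma$ is finite if and only if its shape $\lambda=(\lambda_1,\dots,\lambda_l)$ has distinct even parts. It then has $2^{l-1}n!/(\lambda_1!\cdots\lambda_l!)$ vertices.
\end{corollary}

\begin{proof}
By Lemma~\ref{layer-lem}(b), each of the $n!/(\lambda_1!\cdots\lambda_l!)$ tabloids of shape $\lambda$ labels $\dim\cE_\lambda$ vertices. The two cells of shape $\lambda$ are exchanged by $\pi$. By Theorem~\ref{support-thm}, the dimension of $\cE_\lambda$ is finite exactly when $K_\lambda=\mathrm O_1(\CC)^l$, and it is then $2^l$.
\end{proof}

\begin{corollary}
The cells of $\amGamma$ are the nonempty intersections of the two conjugacy classes in $\cF_n$ with the two-sided Kazhdan--Lusztig cells of $\tS_n$.
\end{corollary}

\begin{proof}
The two-sided cells are the fibers of $\sh$ \cite{LA,Shi}, so we must show that $T(z)$ has shape $\sh(z)$. Let $y$ be a tail of $z$. By Beissinger's theorem, $\mathsf P_{kn}(y)$ is the Schensted insertion tableau of a word that differs from $z(1)z(2)\cdots z(kn)$ by a bounded number of insertions and deletions of letters. By Greene's theorem \cite{Greene}, the row lengths of the two insertion tableaux differ by a bounded amount. Row $j$ has length $k\cdot\sh(z)_j+O(1)$ for the second word \cite[Thm.~7.3]{CPY}, and length $k\cdot\lambda(z)_j+O(1)$ for the first by Theorem~\ref{insertion-thm}.
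\end{proof}

The example in the introduction shows that the two shapes of an involution can differ. For $n=4$, each conjugacy class has two cells in $\amGamma$, of shapes $(2,2)$ and $(1,1,1,1)$. It has four cells in $\anGamma$, of shapes $(4)$, $(2,2)$, $(2,1,1)$, and $(1,1,1,1)$.

\appendix
\section{Proof of Theorem~\ref{semi-thm}}\label{app-sect}

Fix $E$, and choose a finite set $\Sigma\subset\CC^\times$ that is stable under inversion and contains $\pm1$ and all entries of $E$. Let $\cO\subset\CC(t)$ be the ring of rational functions with no poles in $\Sigma$. For $h\in\cO$ write $h^*(t):=h(t^{-1})$. Call $B\in\cX$ \defn{generic} if $\Delta_1(B),\dots,\Delta_n(B)$ are units in $\cO$. Equivalently, none of the finitely many basic functions with parameter $p\in\Sigma$ vanishes at $B$. The matrix $B_0$ is generic.

\begin{lemma}\label{gs-lem}
If $B\in\cX$ is generic, then $B=gB_0g^*$ for a lower triangular matrix $g\in\GL_n(\cO)$.
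\end{lemma}

\begin{proof}
A unit $h=h^*$ of $\cO$ is a rational function of $t+t^{-1}$. It is therefore a constant times a product of integer powers of factors
\[(t-q)(t^{-1}-q)=-q(t+t^{-1}-q-q^{-1})\qquad\text{with }q\in\CC^\times\setminus\Sigma.\]
So $h=uu^*$ for some unit $u\in\cO$.

If $\varepsilon=1$, then Gaussian elimination writes $B=g\,\mathrm{diag}(h_1,\dots,h_n)\,g^*$, with $g$ lower unitriangular over $\cO$ and $h_i=\Delta_i(B)/\Delta_{i-1}(B)$. Here $\Delta_0:=1$. The result follows by factoring each $h_i$.

If $\varepsilon=-1$, then the leading minors of even size are units, so elimination by $2\times2$ blocks reduces $B$ to block diagonal form. The $j$th block has determinant $\Delta_{2j}(B)/\Delta_{2j-2}(B)$ and upper left entry $\delta\Delta_{2j-1}(B)/\Delta_{2j-2}(B)$. After rescaling its first row and column, we may assume that this block is
\[C=\begin{pmatrix}\delta&b\\-b^*&b'\end{pmatrix}\qquad\text{with}\qquad\det C=\delta b'+bb^*=uu^*\]
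for a unit $u$. At both $t=1$ and $t=-1$ we have $u^2=b^2$. Multiplying $u$ by one of $\pm1$ or $\pm t$, we can arrange that $u=b$ at both points. Then $v:=(b-u^*)/\delta$ belongs to $\cO$. The matrix
\[\begin{pmatrix}1&0\\v^*&u\end{pmatrix}\begin{pmatrix}\delta&1\\-1&0\end{pmatrix}\begin{pmatrix}1&v\\0&u^*\end{pmatrix}\]
has the same first row, first column, and determinant as $C$. As $\delta\neq0$, it is equal to $C$.
\end{proof}

\begin{lemma}\label{irr-lem}
For $d\geq1$, every basic function restricts to an irreducible polynomial on $\cX_d$.
\end{lemma}

\begin{proof}
The pullback of an irreducible polynomial along a surjective linear map is irreducible. If $p\neq\pm1$, then $B\mapsto B(p)$ maps $\cX_d$ onto the space of all $n\times n$ matrices. If $p=\pm1$, its image is the space of symmetric or skew-symmetric matrices, according to $\varepsilon$. Generic determinants, generic symmetric determinants, and generic Pfaffians are all irreducible.

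This leaves the function $\Delta_{i,p}$ when $\varepsilon=-1$, $i$ is odd, and $p=\pm1$. In this case $B\mapsto(B(p),\frac{dB}{dt}(p))$ maps $\cX_d$ onto the space of pairs $(A,A')$ with $A$ skew-symmetric and $A'$ symmetric. The adjugate of the leading $i\times i$ block of $A$ is $(\eta_a\eta_b)_{a,b\in[i]}$, where $\eta_a$ is, up to sign, the Pfaffian of that block with row and column $a$ deleted. Since $\frac{d\delta}{dt}(p)=2$, we get
\[\Delta_{i,p}=\tfrac12\sum_{a,b\in[i]}\eta_a\eta_bA'_{ab}.\]
This is a linear form in $A'$. Its coefficients have no common factor, because $\eta_1,\dots,\eta_i$ are distinct irreducible polynomials when $i\geq3$, and $\eta_1=\pm1$ when $i=1$. So it is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{semi-thm}]
Let $f\neq0$ be regular and $E$-semi-invariant, and let $B$ be generic. Write $B=gB_0g^*$ as in Lemma~\ref{gs-lem}. Choose a Laurent polynomial $h$ with no zeros in $\Sigma$ such that $hg$ has entries in $\CC[t,t^{-1}]$. Then $(hI)B(hI)^*=(hg)B_0(hg)^*$, so
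\[\chi_E(hI)f(B)=\chi_E(hg)f(B_0).\]
Both values of $\chi_E$ here are nonzero. The generic matrices are dense in each $\cX_d$ with $d\geq1$, so $f(B_0)\neq0$. It follows that $f$ vanishes at no generic matrix.

By the Nullstellensatz and Lemma~\ref{irr-lem}, the restriction of $f/f(B_0)$ to $\cX_d$ is a product of basic functions with parameters in $\Sigma$. Semi-invariance under scalar matrices fixes the degree of this product, so there are only finitely many possibilities for it. One of them occurs for infinitely many $d$, and it then equals $f/f(B_0)$ on all of $\cX$.
\end{proof}

\end{document}
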